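\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\VP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\begin{document}

\title{Convex bodies with almost minimal volume product far from all minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that neither of Mahler's two inequalities is stable in the Banach--Mazur distance uniformly in the dimension.
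A symmetric convex body in $\R^n$ with volume product within a factor $1+\delta$ of the minimum can be at distance $c\sqrt{n/\log(2n/\delta)}$ from every unconditional body, and hence from every Hanner polytope.
For $\delta\le n^{-2}$ we prove a matching upper bound for bodies which nearly fill a Hanner polytope.
Every finite dimensional normed space is $1$-complemented in a space with almost minimal volume product.
Without symmetry, the distance to the simplex can be as large as $\sqrt{\delta n}/4$.
\end{abstract}

\section{Introduction and main results}

\subsection{Mahler's conjecture and its stability}

Denote by $\K^n$ the set of convex bodies in $\R^n$, and by $\K^n_0$ the set of those with $K=-K$.
If the origin is an interior point of $K$, its \emph{polar} is $K^\circ=\{y\in\R^n;\ x\cdot y\le1\text{ for all }x\in K\}$.
The \emph{volume product} of $K\in\K^n$ is
\[
\VP(K):=\min_{z\in\operatorname{int}K}|K|\,|(K-z)^\circ|,
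\]
where $|K|$ is the volume.
The minimum is attained at the origin if $K\in\K^n_0$, and at the centroid if $K$ is a simplex.

We write $Q^n=[-1,1]^n$, $B_1^n=(Q^n)^\circ$, and $\triangle^n$ for an $n$-simplex.
A \emph{Hanner polytope} is a linear image of a body built from symmetric segments by the operations $H_1\times H_2$ and
\[
H_1\oplus_1H_2:=\conv\bigl((H_1\times\{0\})\cup(\{0\}\times H_2)\bigr).
\]
All Hanner polytopes in $\R^n$ have volume product $4^n/n!$.

Mahler \cite{Ma} conjectured the sharp lower bounds of $\VP$ on $\K^n_0$ and $\K^n$, and proved them in the plane.
The three dimensional case is due to Iriyeh and Shibata \cite{IS} for symmetric bodies, and to Chen, Li, Xi and Xu \cite{CLXX} in general.
Recent preprints of OpenAI treat all dimensions.

\begin{theorem}[\cite{O1,O2}]
\label{thm:mahler}
\begin{enumerate}[\upshape (i)]
\item $\VP(K)\ge\VP(Q^n)$ for $K\in\K^n_0$, with equality exactly for Hanner polytopes.
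\item $\VP(K)\ge\VP(\triangle^n)$ for $K\in\K^n$, with equality exactly for simplices.
\end{enumerate}
\end{theorem}

Once the minimizers are known, one asks whether they also describe the bodies with almost minimal volume product.
The \emph{Banach--Mazur distance} $d(K,L)$ is the infimum of all $D\ge1$ such that
\[
K\subset T(L)\subset DK+a
\]
for an invertible affine map $T$ and a vector $a$.
For symmetric bodies, passing to difference bodies shows that one may take $T$ linear and $a=0$.
We consider the following question.

\begin{problem}
Are there $\delta>0$ and $D<\infty$, independent of $n$, such that every $K\in\K^n_0$ with $\VP(K)\le(1+\delta)\VP(Q^n)$ is within distance $D$ of a Hanner polytope?
If not, how large can this distance be?
We ask the same for $\K^n$ and the simplex.
\end{problem}

\subsection{The results in a fixed dimension}

For fixed $n$, Theorem \ref{thm:mahler} and compactness imply that the distance to the minimizers tends to $1$ as $\delta\to0$.
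The local behavior is as follows.

\begin{theorem}[\cite{NPRZ,Ki,KR}]
\label{thm:local}
For each $n$ there are $c_n,\eta_n>0$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item If $K\in\K^n_0$ is at distance $1+\eta\le1+\eta_n$ from the set of Hanner polytopes, then $\VP(K)\ge(1+c_n\eta)\VP(Q^n)$.
\item If $K\in\K^n$ and $d(K,\triangle^n)=1+\eta\le1+\eta_n$, then $\VP(K)\ge(1+c_n\eta)\VP(\triangle^n)$.
\end{enumerate}
\end{theorem}

Global stability estimates were obtained for zonoids \cite{BH}, for unconditional bodies \cite{KZ}, in the plane \cite{BMMR}, and for symmetric bodies in $\R^3$ \cite{FHMRZ}.
All of these either concern one dimension or have constants depending on $n$, so they do not decide the Problem.

\subsection{The results in high dimensions}

We answer the first question in the negative in both settings.
In the symmetric case the answer remains negative even if the class of Hanner polytopes is greatly enlarged.
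Let $\U^n$ be the set of linear images of bodies in $\R^n$ which are symmetric about all coordinate hyperplanes, and put
\[
d(K,\U^n):=\inf_{B\in\U^n}d(K,B).
\]
This class contains the Hanner polytopes and the centered ellipsoids.
Thus John's theorem gives
\begin{equation}
\label{eq:john}
d(K,\U^n)\le\sqrt n\qquad(K\in\K^n_0).
\end{equation}
Our main result says that an almost minimal volume product improves \eqref{eq:john} by at most a logarithmic factor.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for all $n\ge2$ and $0<\delta\le1$.
\begin{enumerate}[\upshape (i)]
\item There is a symmetric polytope $K\subset Q^n$ with at most $4n$ facets such that $|K|\ge(1-\delta)|Q^n|$,
\[
\VP(K)\le(1+\delta)\VP(Q^n),\qquad d(K,\U^n)\ge c\sqrt{\frac{n}{\log(2n/\delta)}}.
\]
\item There is $K\in\K^n_0$ such that
\[
\VP(K)\le(1+\delta)\VP(Q^n),\qquad d(K,\U^n)\ge\frac{c\sqrt{\delta n}}{(\log 2n)^{1/4}}.
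\]
\item Let $Y$ be any real normed space of dimension $m$, and assume that $n\ge2m^2/\delta$.
Then $Y$ is isometric to a $1$-complemented subspace of an $n$-dimensional space whose unit ball $K$ satisfies $\VP(K)\le(1+\delta)\VP(Q^n)$.
\end{enumerate}
\end{theorem}

By (i), a bound on $\delta$ can force a bounded distance to the Hanner polytopes only if it is exponentially small in $n$.
Part (ii) improves the logarithm when $\delta$ is fixed.
The next theorem shows that the dependence on $n$ and $\delta$ in (i) is optimal for bodies which nearly fill a minimizer, whichever minimizer is used.

\begin{theorem}
\label{thm:upper}
Let $n\ge2$ and $0<\delta\le n^{-2}$.
Let $H\subset\R^n$ be a Hanner polytope, and let $K\in\K^n_0$ satisfy
\[
K\subset H,\qquad |K|\ge(1-\delta)|H|,\qquad \VP(K)\le(1+\delta)\VP(H).
\]
Then
\[
d(K,H)\le\max\left\{2,\ 26\sqrt{\frac{n}{\log(1/\delta)}}\right\}.
\]
\end{theorem}

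For bodies without symmetry we obtain the following.

\begin{theorem}
\label{thm:general}
For all $n\ge2$ and $0<\delta\le1$ there is a polytope $K\in\K^n$ such that
\[
\VP(K)\le(1+\delta)\VP(\triangle^n),\qquad d(K,\triangle^n)\ge\frac{\sqrt{\delta n}}{4}.
\]
\end{theorem}

The table lists, up to absolute constants, the resulting bounds for the largest value of $d(K,\U^n)$ among symmetric bodies with $\VP(K)\le(1+\delta)\VP(Q^n)$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
class of bodies & lower bound & upper bound\\ \hline
all, $\delta=1$ & $\sqrt n/(\log n)^{1/4}$ & $\sqrt n$\\ \hline
all, $0<\delta\le1$ & $\sqrt{n/\log(2n/\delta)}$ & $\sqrt n$\\ \hline
as in Theorem \ref{thm:upper}, $e^{-n}\le\delta\le n^{-2}$ & $\sqrt{n/\log(1/\delta)}$ & $\sqrt{n/\log(1/\delta)}$\\ \hline
\end{tabular}
\end{center}

The second question of the Problem is therefore not answered completely.
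We do not know whether the logarithm in the first row is necessary, whether the upper bound in the last row holds for all symmetric bodies, or whether the exponent $1/2$ in Theorem \ref{thm:general} is optimal.

\subsection{Method of the proof and organization of this paper}

All our examples are subsets of a minimizer $H$, so only the volume of the polar has to be estimated.
Decompose $H^\circ$ into the cones over its facets.
Their relative volumes form a probability distribution on the vertices of $H$.
Cutting off vertices of small total probability changes the polar volume very little, although it can destroy the linear structure of $H$.
For the cube we remove the rare vertices which lie outside a large rotated cube.
For a free sum $Q^m\oplus_1Q^k$ with $k\gg m$ we remove the vertices of the first summand.

The lower bound for the distance uses classical ideas.
Figiel, Kwapie\'n and Pe{\l}czy\'nski \cite{FKP} used Kashin's decomposition to construct spaces with unconditional constant of order $\sqrt n$.
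The argument through absolutely summing operators goes back to Gordon and Lewis \cite{GL}, and its connection with volume is in Ball \cite{Ba}.
Intersecting a minimizer with another body, so that the volume and the polar are affected differently, also appears in Klartag's counterexample to a conjecture of Kuperberg \cite{Kl}.
What we add is the control of the volume product up to a factor $1+\delta$, and a comparison inequality for random vertices of Hanner polytopes (Lemma \ref{lem:compare}).
Theorems \ref{thm:mahler} and \ref{thm:local} are not used in the proofs.

Section \ref{sec:dist} contains the lower bound for the distance to $\U^n$.
In Section \ref{sec:polar} we estimate the polar volumes for the two constructions.
Theorems \ref{thm:main}, \ref{thm:upper} and \ref{thm:general} are proved in Sections \ref{sec:main}, \ref{sec:upper} and \ref{sec:general}, respectively.

Throughout, $|x|$ is the Euclidean norm of a vector, and $\|\cdot\|_K$ and $h_K$ are the gauge and the support function of $K$.
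The vector $\eps=(\eps_1,\eps_2,\dots)$ consists of independent uniform random signs.

\section{The distance to unconditional bodies}
\label{sec:dist}

The estimate of this section is essentially known from \cite{GL,FKP,Ba}.
We prove it in the form that we need.

\subsection{A volume estimate for retracts}

We say that $Y\in\K^m_0$ is a \emph{retract} of $K\in\K^n_0$ if there are linear maps $J:\R^m\to\R^n$ and $P:\R^n\to\R^m$ such that $PJ$ is the identity, $J(Y)\subset K$ and $P(K)\subset Y$.
Equivalently, the space with unit ball $Y$ is isometric to a $1$-complemented subspace of the space with unit ball $K$.

\begin{lemma}
\label{lem:retract}
Let $Y\in\K^m_0$ be a retract of $K\in\K^n_0$.
Assume that
\begin{equation}
\label{eq:summing}
\sum_i|z_i|\le A\max_{\pm}\Bigl\|\sum_i\pm z_i\Bigr\|_Y
\end{equation}
for every finite family of vectors $z_i\in\R^m$.
Then
\[
d(K,\U^n)\ge\frac{m\,|Y|^{1/m}}{2\sqrt{\pi e}\,A}.
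\]
\end{lemma}

\begin{proof}
Suppose that $B\subset K\subset DB$, where $B$ is invariant under sign changes in a basis $f_1,\dots,f_n$.
Let $f_1^*,\dots,f_n^*$ be the dual basis, and put $\alpha_i=Pf_i$ and $\beta_i=J^{\mathsf T}f_i^*$.
Since $PJ$ is the identity,
\begin{equation}
\label{eq:id}
y=\sum_i(\beta_i\cdot y)\,\alpha_i\qquad(y\in\R^m).
\end{equation}
If $y\in Y$, then $Jy\in DB$.
Hence $\sum_i\pm(\beta_i\cdot y)f_i\in DB\subset DK$ for all signs.
Applying $P$ and using \eqref{eq:summing}, we obtain
\begin{equation}
\label{eq:AD}
\sum_i|\beta_i\cdot y|\,|\alpha_i|\le AD\qquad(y\in Y).
\end{equation}

Now let $y$ be uniformly distributed on $Y$, and let $\Gamma$ be the positive square root of its covariance matrix.
A random variable $\xi$ with an even log-concave density satisfies $\E\xi^2\le2(\E|\xi|)^2$ (see \cite[Section 2]{MP}).
Thus $\E|\beta_i\cdot y|\ge|\Gamma\beta_i|/\sqrt2$.
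By \eqref{eq:AD} and \eqref{eq:id},
\[
\sqrt2\,AD\ge\sum_i|\Gamma\beta_i|\,|\alpha_i|\ge\sum_i\alpha_i\cdot\Gamma\beta_i=\tr\Gamma\ge m(\det\Gamma)^{1/m}.
\]
The Gaussian law has the largest entropy for a given covariance, so $|Y|\le(2\pi e)^{m/2}\det\Gamma$.
The lemma follows.
\end{proof}

\subsection{The intersection of two cubes}

Kashin's theorem (\cite{Ka}; see also \cite[Chapter 6]{Pi}) provides an absolute constant $\kappa>0$ and, for every $m$, a matrix $U\in O(m)$ such that
\begin{equation}
\label{eq:kashin}
\|z\|_1+\|Uz\|_1\ge\kappa\sqrt m\,|z|\qquad(z\in\R^m).
\end{equation}
We fix such a matrix and denote its rows by $g_1,\dots,g_m$.
For $t\ge1$ we put
\[
Y^m_t:=\{x\in Q^m;\ |g_i\cdot x|\le t\text{ for }i=1,\dots,m\}.
\]

\begin{proposition}
\label{prop:dist}
If $Y^m_t$ is a retract of $K\in\K^n_0$, then $d(K,\U^n)\ge\kappa\sqrt m/(9t)$.
\end{proposition}

\begin{proof}
Assume that $\sum_i\pm z_i\in Y^m_t$ for all signs.
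Then $\sum_i|e_l\cdot z_i|\le1$ and $\sum_i|g_l\cdot z_i|\le t$ for every $l$.
Summing over $l$ and using \eqref{eq:kashin}, we get
\[
\kappa\sqrt m\sum_i|z_i|\le m(1+t)\le2mt.
\]
So \eqref{eq:summing} holds with $A=2t\sqrt m/\kappa$.

The map $x\mapsto(x,Ux)$ multiplies lengths by $\sqrt2$ and sends $Y^m_1$ onto an $m$-dimensional central section of $Q^{2m}$.
By Vaaler's theorem \cite{Va}, every such section has volume at least $2^m$.
Hence $|Y^m_t|^{1/m}\ge|Y^m_1|^{1/m}\ge\sqrt2$.
We conclude by Lemma \ref{lem:retract}, since $\sqrt2/(4\sqrt{\pi e})>1/9$.
\end{proof}

\section{Upper estimates for the volume of the polar}
\label{sec:polar}

\subsection{Covering the polar by cones}

\begin{lemma}
\label{lem:cones}
Let $K=\{x\in\R^n;\ b\cdot x\le1\text{ for all }b\in\mathcal B\}$ be bounded, where $\mathcal B=-\mathcal B$ is finite.
Call a linearly independent set $\{b_1,\dots,b_n\}\subset\mathcal B$ \emph{feasible} if the solution of $b_1\cdot x=\dots=b_n\cdot x=1$ belongs to $K$.
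Then
\[
n!\,|K^\circ|\le\sum_{\text{feasible sets}}|\det(b_1,\dots,b_n)|.
\]
\end{lemma}

\begin{proof}
We have $K^\circ=\conv\mathcal B$.
Each facet of $K^\circ$ lies in a hyperplane $\{y;\ y\cdot x=1\}$ with $x\in K$.
By Carath\'eodory's theorem, the facet is covered by $(n-1)$-simplices with vertices in $\mathcal B$, and the vertex set of each of them is feasible.
Therefore the simplices $\conv\{0,b_1,\dots,b_n\}$ over the feasible sets cover $K^\circ$.
\end{proof}

\begin{proposition}
\label{prop:cube}
For $t>1$,
\[
|(Y^n_t)^\circ|\le|B_1^n|\exp\bigl(n^2e^{-(t-1)^2/2}\bigr).
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:cones} to $\mathcal B=\{\pm e_l,\ \pm g_i/t\}$.
A linearly independent $n$-element subset has the form
\[
\{\sigma_ig_i/t;\ i\in I\}\cup\{\eps_le_l;\ l\notin S\},
\]
where $I,S\subset\{1,\dots,n\}$ have the same cardinality $j$, and $\sigma_i,\eps_l$ are signs.
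All these vectors have length at most $1$, so their determinant has absolute value at most $1$.
The sets with $j=0$ contribute at most $2^n$.

Fix $j\ge1$, $I$, $S$ and $\sigma$, and put $g=\sum_{i\in I}\sigma_ig_i$.
The vectors $g_i$ are orthonormal, so $|g|=\sqrt j$.
If the set is feasible, the corresponding point $x\in Q^n$ satisfies
\[
jt=g\cdot x\le\sum_{l\notin S}(g\cdot e_l)\,\eps_l+\sum_{l\in S}|g\cdot e_l|\le\sum_{l\notin S}(g\cdot e_l)\,\eps_l+j,
\]
by the Cauchy--Schwarz inequality.
By Hoeffding's inequality, at most $2^{n-j}e^{-j(t-1)^2/2}$ choices of $(\eps_l)_{l\notin S}$ have this property.
There are $\binom nj^22^j$ choices of $(I,S,\sigma)$.
Consequently,
\[
n!\,|(Y^n_t)^\circ|\le2^n\sum_{j=0}^n\binom nj^2e^{-j(t-1)^2/2}\le2^n\sum_{j\ge0}\frac{\bigl(n^2e^{-(t-1)^2/2}\bigr)^j}{j!}.
\]
This is the assertion, because $|B_1^n|=2^n/n!$.
\end{proof}

\subsection{Cutting one summand of a free sum}

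For $Y\in\K^m_0$ with $Y\subset Q^m$, and for $k\ge1$, we put
\[
Y^{[k]}:=\{(y,x)\in Y\times\R^k;\ \|y\|_\infty+\|x\|_\infty\le1\}\in\K^{m+k}_0.
\]
The maps $y\mapsto(y,0)$ and $(y,x)\mapsto y$ show that $Y$ is a retract of $Y^{[k]}$.

\begin{proposition}
\label{prop:sum}
Let $\mu=\E\|(\eps_1,\dots,\eps_m)\|_Y$.
If $k>m(\mu-1)$, then
\[
\VP(Y^{[k]})\le\left(1-\frac{m(\mu-1)}{k}\right)^{-1}\VP(Q^{m+k}).
\]
\end{proposition}

\begin{proof}
The body $K=Y^{[k]}$ is the intersection of $Y\times\R^k$ with the Hanner polytope $H=Q^m\oplus_1Q^k$.
Hence $|K|\le|H|$, and $K^\circ$ is the convex hull of $Y^\circ\times\{0\}$ and $H^\circ=B_1^m\times B_1^k$.

Let $(s,z)\in K^\circ$ and $r=\|z\|_1$.
Then $s\in\tau B_1^m+(1-\tau)Y^\circ$ for some $\tau\in[r,1]$.
Since $B_1^m\subset Y^\circ$, it follows that $s\in rB_1^m+(1-r)Y^\circ$.
Integrating over $z$, we obtain
\begin{equation}
\label{eq:slices}
|K^\circ|\le|B_1^k|\int_0^1kr^{k-1}\,|rB_1^m+(1-r)Y^\circ|\,dr.
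\end{equation}

The facets of $B_1^m$ lie in the hyperplanes $\{s\cdot\eps=1\}$, and the cones over them have equal volumes.
Thus the first mixed volume is
\[
V(B_1^m,\dots,B_1^m,Y^\circ)=|B_1^m|\,\E h_{Y^\circ}(\eps)=\mu|B_1^m|.
\]
Note that $\mu\ge1$.
By the Brunn--Minkowski inequality, the function $\lambda\mapsto|(1-\lambda)B_1^m+\lambda Y^\circ|^{1/m}$ is concave on $[0,1]$, so it lies below its tangent at $\lambda=0$.
Using also $1-r\le-\log r$, we get
\[
|rB_1^m+(1-r)Y^\circ|\le|B_1^m|\bigl(1+(\mu-1)(1-r)\bigr)^m\le|B_1^m|\,r^{-m(\mu-1)}.
\]
Substitution into \eqref{eq:slices} gives $|K^\circ|\le|H^\circ|\,k/(k-m(\mu-1))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We use the inequalities $e^{\delta/2}\le1+\delta$ and $(1-\delta/2)^{-1}\le1+\delta$, which hold for $0<\delta\le1$.

\subsection{The case (i)}

We put
\[
t=1+\sqrt{2\log(2n^2/\delta)},\qquad K=Y^n_t.
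\]
Then $K\subset Q^n$ has at most $4n$ facets, and $n^2e^{-(t-1)^2/2}=\delta/2$.
Proposition \ref{prop:cube} gives $\VP(K)\le e^{\delta/2}\VP(Q^n)\le(1+\delta)\VP(Q^n)$.
Hoeffding's inequality for a uniform point of $Q^n$ gives
\[
1-\frac{|K|}{|Q^n|}\le2ne^{-t^2/2}\le\delta.
\]
Finally, $t\le3\sqrt{\log(2n/\delta)}$, and $K$ is a retract of itself.
By Proposition \ref{prop:dist},
\[
d(K,\U^n)\ge\frac{\kappa}{27}\sqrt{\frac{n}{\log(2n/\delta)}}.\qed
\]

\subsection{The case (ii)}

Let $m$ be the integer part of $\delta n/(8\sqrt{\log2n})$.
If $m=0$, we take $K=Q^n$; the required lower bound is then less than $1$ provided that $c\le1/3$.

Assume that $m\ge1$.
We put $k=n-m\ge n/2$, $Y=Y^m_1$ and $K=Y^{[k]}$.
The standard bound for a maximum of subgaussian variables yields
\[
\mu-1\le\E\max_i|g_i\cdot\eps|\le\sqrt{2\log2m}\le\sqrt{2\log2n}.
\]
Hence $m(\mu-1)\le\sqrt2\,\delta n/8\le\delta k/2$, and Proposition \ref{prop:sum} gives $\VP(K)\le(1+\delta)\VP(Q^n)$.
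Since $m\ge\delta n/(16\sqrt{\log2n})$, Proposition \ref{prop:dist} gives
\[
d(K,\U^n)\ge\frac{\kappa\sqrt m}{9}\ge\frac{\kappa\sqrt{\delta n}}{36(\log2n)^{1/4}}.\qed
\]

\subsection{The case (iii)}

We denote the unit ball of the given space again by $Y$.
In an Auerbach basis we have $B_1^m\subset Y\subset Q^m$, so that $\mu\le m$.
Put $k=n-m$.
Then $k\ge1$ and $k\ge2m(m-1)/\delta$, so $m(\mu-1)\le\delta k/2$.
By Proposition \ref{prop:sum}, the body $K=Y^{[k]}$ satisfies $\VP(K)\le(1+\delta)\VP(Q^n)$, and $Y$ is a retract of $K$.\qed

\section{Proof of Theorem \ref{thm:upper}}
\label{sec:upper}

\subsection{Random vertices of Hanner polytopes}

For a vertex $v$ of a Hanner polytope $H\subset\R^n$, let $F_v=\{y\in H^\circ;\ y\cdot v=1\}$ be the corresponding facet of $H^\circ$.
Let $V_H$ be the random vertex which equals $v$ with probability $|\conv(\{0\}\cup F_v)|/|H^\circ|$.
Its law is symmetric.
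Let $n_i=\dim H_i$ and $n=n_1+n_2$.
The two operations act as follows.

\begin{enumerate}[(a)]
\item If $H=H_1\times H_2$, then $H^\circ=H_1^\circ\oplus_1H_2^\circ$, and the relative volumes of the cones multiply.
Thus $V_H=(V_{H_1},V_{H_2})$ with independent components.
\item If $H=H_1\oplus_1H_2$, then $H^\circ=H_1^\circ\times H_2^\circ$.
Thus $V_H$ is $(V_{H_1},0)$ with probability $n_1/n$, and $(0,V_{H_2})$ with probability $n_2/n$.
\end{enumerate}

Put $S_n=\eps_1+\dots+\eps_n$ and $S_0=0$.
Let $\Phi$ be the set of even $C^2$-functions $\varphi$ on $\R$ such that $\varphi''$ is nonnegative and convex.
We shall use the following standard fact.
If $\psi$ is convex, then $a\mapsto\E\psi(\sum_{j\le M}a_j\eps_j)$ is convex and invariant under permutations and sign changes.
It is therefore monotone under weak majorization of nonnegative vectors (see \cite[Chapter 3]{MOA}).

\begin{lemma}
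\label{lem:monotone}
For $\varphi\in\Phi$, the sequence $b_n=n\bigl(\E\varphi(S_n/n)-\varphi(0)\bigr)$ is nonincreasing.
\end{lemma}

\begin{proof}
Put $\chi(x)=\int_0^1\varphi'(sx)\,ds$.
Then $\varphi(x)-\varphi(0)=x\chi(x)$, and $\chi'(x)=\int_0^1s\varphi''(sx)\,ds$ is convex.
Let $\zeta$ be uniform on $[-1,1]$ and independent of the signs.
We have
\[
b_n=\E\bigl[S_n\chi(S_n/n)\bigr]=n\,\E\bigl[\eps_n\chi(S_n/n)\bigr]=\E\,\chi'\!\left(\frac{S_{n-1}+\zeta}{n}\right).
\]
By the binary expansion of $\zeta$, the last argument has the law of $\sum_ja^{(n)}_j\eps_j$, where
\[
a^{(n)}=\frac1n\Bigl(\underbrace{1,\dots,1}_{n-1},\tfrac12,\tfrac14,\tfrac18,\dots\Bigr).
\]
Each partial sum of $a^{(n)}$ is at least the corresponding partial sum of $a^{(n+1)}$.
This is clear for the first $n-1$ partial sums.
For the sum of the first $n-1+j$ terms, $j\ge1$, it is the inequality
\[
1-\frac{2^{-j}}{n}\ge1-\frac{2^{-(j-1)}}{n+1}.
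\]
We apply the above fact to $\psi=\chi'$ and the first $M$ terms of the two sequences.
Letting $M\to\infty$, we obtain $b_n\ge b_{n+1}$.
\end{proof}

The next lemma says that, for test functions in $\Phi$, the diagonal direction of the cube gives the most concentrated marginal.

\begin{lemma}
\label{lem:compare}
Let $H\subset\R^n$ be a Hanner polytope, $g\in\R^n$ and $D=h_H(g)$.
Then
\[
\E\varphi(g\cdot V_H)\ge\E\varphi(DS_n/n)\qquad(\varphi\in\Phi).
\]
\end{lemma}

\begin{proof}
The statement is linearly invariant, and equality holds for $n=1$.
We argue by induction.
Write $g=(g',g'')$, $D_1=h_{H_1}(g')$ and $D_2=h_{H_2}(g'')$.

\paragraph{Case $H=H_1\times H_2$.}
Here $D=D_1+D_2$.
For every $a\in\R$, the function $x\mapsto\varphi(x+a)+\varphi(x-a)$ belongs to $\Phi$.
The variables $g'\cdot V_{H_1}$ and $g''\cdot V_{H_2}$ are independent and symmetric, so we can apply the induction hypothesis to one after the other.
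This gives
\[
\E\varphi(g\cdot V_H)\ge\E\varphi\Bigl(\frac{D_1}{n_1}\sum_{j\le n_1}\eps_j+\frac{D_2}{n_2}\sum_{n_1<j\le n}\eps_j\Bigr).
\]
The $n$ coefficients have sum $D$, so they majorize $(D/n,\dots,D/n)$.
Since $\varphi$ is convex, the claim follows.

\paragraph{Case $H=H_1\oplus_1H_2$.}
We may assume that $D=D_1\ge D_2$.
Let $b_n$ be the sequence of Lemma \ref{lem:monotone} for the function $x\mapsto\varphi(Dx)$.
By (b), the induction hypothesis and $\varphi\ge\varphi(0)$,
\[
\E\varphi(g\cdot V_H)\ge\frac{n_1}{n}\E\varphi(DS_{n_1}/n_1)+\frac{n_2}{n}\varphi(0)=\varphi(0)+\frac{b_{n_1}}{n}.
\]
The right-hand side is at least $\varphi(0)+b_n/n=\E\varphi(DS_n/n)$.
\end{proof}

\subsection{The estimate of the distance}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $\delta\le1/4$, the assumptions give
\[
H^\circ\subset K^\circ,\qquad|K^\circ|\le\frac{1+\delta}{1-\delta}\,|H^\circ|\le(1+3\delta)|H^\circ|.
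\]
Choose $g\in K^\circ$ which maximizes $D=h_H(g)$.
Then $K\subset H\subset DK$, so it suffices to bound $D$.
We may assume that $D>2$.
Put $\xi=g\cdot V_H$, and note that $|\xi|\le D$.

For each vertex $v$ with $g\cdot v>1$, the pyramid with apex $g$ and base $F_v$ has volume $(g\cdot v-1)\,|\conv(\{0\}\cup F_v)|$.
These pyramids lie in $K^\circ$, and their interiors are disjoint from each other and from $H^\circ$.
Hence $\E(\xi-1)_+\le3\delta$.
By symmetry,
\begin{equation}
\label{eq:tail}
\E(|\xi|-1)_+\le6\delta.
\end{equation}

First we take $\varphi(x)=x^2$ in Lemma \ref{lem:compare}.
Since $\xi^2\le1+2D(|\xi|-1)_+$, we get $D^2/n\le1+12\delta D$.
Therefore
\begin{equation}
\label{eq:rough}
D\le\sqrt n+12\delta n\le6\sqrt n.
\end{equation}

Next we take $\varphi(x)=(|x|-1)_+^3\in\Phi$, and put $Z=(DS_n/n-1)_+$.
Lemma \ref{lem:compare}, \eqref{eq:tail} and \eqref{eq:rough} give
\begin{equation}
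\label{eq:Z}
2\,\E Z^3\le\E\varphi(\xi)\le6\delta D^2\le216\,\delta n\le216\,\delta^{1/2}.
\end{equation}
To bound $\E Z^3$ from below, put $\theta=2/D<1$ and $L=\prod_{j\le n}(1+\theta\eps_j)\ge0$.
Then
\[
\E[LZ]\ge\E\bigl[L(DS_n/n-1)\bigr]=\theta D-1=1,\qquad\E L^2=(1+\theta^2)^n\le e^{4n/D^2}.
\]
By the Cauchy--Schwarz inequality, $\E Z^2\ge e^{-4n/D^2}$, and so $\E Z^3\ge e^{-6n/D^2}$.
Together with \eqref{eq:Z}, this yields
\[
e^{-6n/D^2}\le108\,\delta^{1/2}.
\]
If $\delta\le108^{-4}$, the right-hand side is at most $\delta^{1/4}$, so $D^2\le24n/\log(1/\delta)$.
If $\delta>108^{-4}$, then $6\sqrt{\log(1/\delta)}<26$, and the assertion follows from \eqref{eq:rough}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}
\label{sec:general}

Put $N=n+1$ and $\one=(1,\dots,1)\in\R^N$.
We work in the hyperplane $\{t\in\R^N;\ \one\cdot t=1\}$, in which we take $\triangle^n=\conv\{e_1,\dots,e_N\}$.
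For $1\le m\le n$ we truncate $m$ vertices:
\[
T_m:=\{t\in\triangle^n;\ t_j\le1/m\text{ for }j=1,\dots,m\}.
\]

\subsection{The volume product}

\begin{proposition}
\label{prop:simplexvp}
$\VP(T_m)\le\exp\bigl(m^2/(N-m)\bigr)\VP(\triangle^n)$.
\end{proposition}

\begin{proof}
The centroid $z=\one/N$ of $\triangle^n$ is an interior point of $T_m$.
By Farkas' lemma,
\[
C:=\{y\in\R^N;\ y\cdot t\ge0\text{ for all }t\in T_m\}=\pos\{e_1,\dots,e_N,w_1,\dots,w_m\},
\]
where $w_j=\one/m-e_j$ and $\pos$ denotes the positive hull.
The isometry $\xi\mapsto\one-\xi$ sends $(T_m-z)^\circ\subset\one^\perp$ onto the section $\{y\in C;\ \one\cdot y=N\}$.
It sends $(\triangle^n-z)^\circ$ onto the corresponding section of the orthant.
The integral of $e^{-\one\cdot y}$ over each of the two cones is the same multiple of the volume of its section, and it equals $1$ for the orthant.
Hence
\begin{equation}
\label{eq:laplace}
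\frac{|(T_m-z)^\circ|}{|(\triangle^n-z)^\circ|}=\int_Ce^{-\one\cdot y}\,dy.
\end{equation}

Write $y\in C$ as $\sum_ip_ie_i+\sum_jq_jw_j$, with nonnegative coefficients and with $\sum_jq_j$ minimal.
Since $e_j+w_j=\one/m$ lies in the orthant, minimality implies $p_jq_j=0$ for all $j\le m$.
Thus $C$ is covered by the cones
\[
C_S=\pos\bigl(\{w_j;\ j\in S\}\cup\{e_i;\ i\notin S\}\bigr),\qquad S\subset\{1,\dots,m\}.
\]
The determinant of the generators of $C_S$ has absolute value $1-\#S/m\le1$.
Also $\one\cdot e_i=1$ and $\one\cdot w_j=(N-m)/m$.
Therefore
\[
\int_Ce^{-\one\cdot y}\,dy\le\sum_S\Bigl(\frac{m}{N-m}\Bigr)^{\#S}=\Bigl(1+\frac{m}{N-m}\Bigr)^m\le\exp\Bigl(\frac{m^2}{N-m}\Bigr).
\]
We combine this with \eqref{eq:laplace} and $|T_m|\le|\triangle^n|$.
\end{proof}

\subsection{The distance to the simplex}

\begin{proposition}
\label{prop:simplexdist}
$d(T_m,\triangle^n)\ge m$.
\end{proposition}

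\begin{proof}
Let $Y=[0,1/m]^m$, and let $y_0$ be its center.
Define
\[
\pi(t)=(t_1,\dots,t_m),\qquad J(y)=\Bigl(y_1,\dots,y_m,0,\dots,0,1-\sum_jy_j\Bigr).
\]
Then $J(Y)\subset T_m$, $\pi(T_m)\subset Y$, and $\pi J$ is the identity.

Suppose that a simplex $\Sigma$ contains $T_m$ and is contained in a translate of $DT_m$.
Let $v_i$ be its vertices and $\lambda_i$ its barycentric coordinates.
There is a vector $a\in\R^m$ such that $\pi(v_i)=a+Du_i$ with $u_i\in Y-y_0$ for all $i$.
The affine functions $\ell_i=\lambda_i\circ J$ are nonnegative on $Y$ and have sum $1$.
Moreover,
\[
y=\sum_i\ell_i(y)\,\pi(v_i)=a+D\sum_i\ell_i(y)\,u_i\qquad(y\in\R^m).
\]
Taking the trace of the derivative, we get $m=D\sum_i\nabla\ell_i\cdot u_i$.
Since $Y$ is symmetric about $y_0$, we have $y_0-u_i\in Y$, and so $\nabla\ell_i\cdot u_i\le\ell_i(y_0)$.
It follows that $m\le D\sum_i\ell_i(y_0)=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
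Let $m$ be the integer part of $\sqrt{\delta n}/2$.
If $m=0$, then $K=\triangle^n$ has the required properties.
Otherwise, $\sqrt{\delta n}/4\le m\le n/2$ and $m^2/(N-m)\le\delta/2$.
By Propositions \ref{prop:simplexvp} and \ref{prop:simplexdist}, the polytope $K=T_m$ satisfies both inequalities.
\end{proof}

\end{document}
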